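\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textsc{#1.} }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Standing waves for the cubic NLS on metric graphs\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real standing waves of the focusing cubic nonlinear Schr\"odinger equation (NLS) on noncompact metric graphs with finitely many edges and Kirchhoff conditions. On the double-bridge graph they are known to depend on diophantine properties of the lengths. We show that on a general graph their existence is undecidable. For every recursively enumerable set $\cR\subset\N$ we construct a graph, with lengths in $\Q\cup\sqrt2\,\Q$, in which one terminal edge has length proportional to $2^{-n}$ and everything else is fixed. If $n\in\cR$, the graph carries infinitely many sign-changing standing waves at each frequency in a prescribed compact interval of negative numbers. If $n\notin\cR$, it carries none. With Dirichlet conditions at some vertices of degree one, the alternative is between infinitely many solutions and no nonzero solution at all. Hence neither the existence of sign-changing standing waves nor the boundedness of the set of standing waves admits a computable criterion, even for graphs whose bounded edges have length $1$ or $\sqrt2$. The proof rests on estimates, uniform in the amplitude, which turn the vertex conditions into exact equations between integers.
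\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{SEC:intro}

A central aim in the study of the nonlinear Schr\"odinger equation on metric graphs is to tell, from the topology of the graph and the lengths of its edges, which standing waves exist (see \cite{KNP} for a review and \cite{BK} for the linear theory). For minimizers there is a rich theory. Topological and metric criteria for ground states are given in \cite{AST1,AST2}, and for action ground states and nodal ground states in \cite{DDGST}. Other positive solutions exist for large mass or large frequency \cite{AST4,CDPS}. Much less is known about sign-changing solutions which are not minimizers. When the nonlinearity acts only on the bounded edges, variational methods can give infinitely many solutions (see \cite{CGJT}). When it acts on the half-lines too, Noja, Rolando and Secchi \cite{NRS,NRS2} discovered that the arithmetic of the lengths comes into play, already on a circle with two half-lines attached. It is natural to ask which criterion replaces their rational-irrational dichotomy on a general graph. In this paper we prove that no computable criterion exists.

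By a \emph{graph} $\G$ we mean a connected metric graph with finitely many edges, at least one of which is a half-line. A vertex of degree one is a \emph{tip}, and a bounded edge ending at a tip is a \emph{terminal edge}. We look for solutions $\psi=e^{-i\omega t}u(x)$ of
\[
i\partial_t\psi=-\psi''-|\psi|^2\psi
\]
with $\omega<0$ and, as in \cite{NRS,DDGST}, with $u$ real valued. This gives the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-u_e''-u_e^3=\omega u_e,\quad u_e\in H^2(e;\R), & \text{on every edge } e,\smallskip\\
u \text{ is continuous and } \sum_{e\ni \mathrm v}u_e'(\mathrm v)=0 & \text{at every vertex } \mathrm v,
\end{array}\right.
\end{equation}
with derivatives taken in the outgoing direction. Following \cite{DDGST}, we also consider the \emph{mixed problem}, in which the Kirchhoff condition is replaced by $u=0$ on a given set $Z$ of tips. In both cases the action of a solution is
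\begin{equation}\label{action}
\int_\G\Big(\frac12|u'|^2-\frac\omega2u^2-\frac14u^4\Big)=\frac14\int_\G\big(|u'|^2+|\omega|u^2\big).
\end{equation}

Let us recall the rational case. If $\G$ contains a cycle whose edges have commensurable lengths, one can place on it cnoidal waves of arbitrarily small period which vanish at all its vertices, and extend them by zero. So \eqref{P} has infinitely many sign-changing solutions for every $\omega$. On the double-bridge graph with incommensurable lengths these solutions disappear. It is proved in \cite{NRS} that the solutions which are periodic on the circle and nontrivial on the half-lines then exist only for countably many frequencies, whose cluster points are governed by diophantine approximation.

Our first result shows that larger graphs encode arbitrary diophantine equations. A set $\cR\subset\N$ is \emph{recursively enumerable} if some algorithm lists its elements, and \emph{recursive} if some algorithm decides whether a given number belongs to it. There are recursively enumerable sets which are not recursive.

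\begin{theorem}\label{thm1}
Let $\cR\subset\N$ be recursively enumerable and let $I\subset(-\infty,0)$ be a compact interval. There exist a graph with bounded edges of lengths in $\Q\cup\sqrt2\,\Q$, a terminal edge $e_*$ of it, and a rational $\ell_0>0$, with the following property. Let $\G_n$ be obtained by giving $e_*$ the length $2^{-n}\ell_0$. Then, for all $n\in\N$ and $\omega\in I$:
\begin{itemize}
\item[(i)] if $n\in\cR$, problem \eqref{P} on $\G_n$ has a sequence of sign-changing solutions whose $L^\infty$ norms and actions tend to $+\infty$;
\item[(ii)] if $n\notin\cR$, no solution of \eqref{P} on $\G_n$ changes sign, and the set of all solutions is bounded in $H^1(\G_n)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Given $\cR$ and $I$ as above, there exist graphs $\G_n'$ of the same form and a set $Z$ of tips, independent of $n$, such that for all $n\in\N$ and $\omega\in I$:
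\begin{itemize}
\item[(i)] if $n\in\cR$, the mixed problem on $\G'_n$ has a sequence of sign-changing solutions whose $L^\infty$ norms and actions tend to $+\infty$;
\item[(ii)] if $n\notin\cR$, its only solution is $u=0$.
\end{itemize}
\end{theorem}

Some comments are in order. Parts (ii) concern all solutions, with no ansatz and no restriction on the amplitude or the Morse index. The equation has no potential or variable coefficient, the topology is fixed, and a single length varies. The frequency need not be tuned. For instance, there is a graph on which sign-changing standing waves with frequency in $[-10,-1]$ exist exactly when $n$ is prime. The choice of a non-recursive $\cR$ leads to the next result.

\begin{theorem}\label{thm3}
No algorithm decides any of the following questions, given a rational $\omega<0$ and a graph whose bounded edges have length $1$ or $\sqrt2$:
\begin{itemize}
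\item[(a)] whether \eqref{P} has a sign-changing solution;
\item[(b)] whether \eqref{P} has solutions of arbitrarily large action;
\item[(c)] whether the mixed problem, for a given set $Z$, has a nonzero solution.
\end{itemize}
The same holds for $\omega=-1$ and lengths in $\Q\cup\sqrt2\,\Q$, even if the graph and all its lengths but one are suitably fixed.
\end{theorem}

A priori bounds are known for solutions of bounded Morse index \cite{CDGJT}. The last theorem shows that, without such information, the size of the smallest sign-changing solution cannot be predicted.

\begin{theorem}\label{thm4}
In Theorem \ref{thm1}, let $\cR$ be non-recursive and fix $\omega\in I$. For $n\in\cR$, let $\mu(n)$ be the infimum of $\|u\|_\infty$ over the sign-changing solutions on $\G_n$. There is no computable function $f\colon\N\to\N$ such that $\mu(n)<f(n)$ for all $n\in\cR$.
\end{theorem}

\begin{remark}
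Our graphs contain cycles. Hence alternative (ii) never occurs if $\sqrt2$ is replaced by a rational number. We also point out that the proofs use both the cubic power and the reality of $u$, and that Theorem \ref{thm3} makes no claim about the existence of positive solutions of \eqref{P}.
\end{remark}

The mechanism is as follows. A half-line bounds the value of $u$ at its vertex. On an edge between two such vertices a large solution makes almost exactly an integer number $k$ of half oscillations. Its amplitude is then proportional to $k$, and its slope at the endpoints to $k^2$, with errors which stay bounded as $k\to\infty$. Thus the Kirchhoff condition imposes linear equations between \emph{squares} of integers. At a vertex without half-lines, continuity compares amplitudes and keeps the \emph{integers themselves} at bounded distance. The two conditions together produce triples of squares $(B-\kappa)^2,B^2,(B+\kappa)^2$, from which both $B$ and $B^2$ can be read linearly. Every unwanted oscillation is excluded because it would give a nonzero integer solution of $k'^2=2k^2$.

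The idea of recovering multiplication from second differences of squares is due to B\"uchi (see \cite{Lipshitz}, and \cite{Xiao} for recent work on his problem). We do not need a solution of B\"uchi's problem, because the continuity condition takes its place. From logic we use only the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Davis,Mat}. Undecidability results are known for general algebraic differential equations \cite{Adler} and for the spectral gap of spin systems \cite{CPW}; see \cite{Poonen} for a survey. There the equations or the interactions are designed to encode the problem. We are not aware of an earlier result of this kind for the NLS on graphs.

The graphs are built in Section \ref{SEC:constr}. Parts (ii) and (i) of Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{SEC:no} and \ref{SEC:yes}, and the remaining theorems in Section \ref{SEC:und}. We use the following notation.
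\begin{itemize}
\item $\N=\{1,2,\dots\}$. For $t\in\R$, $\{t\}$ is the fractional part of $t$ and $\|t\|$ is its distance from $\Z$.
\item $K=K(1/\sqrt2)$ is the complete elliptic integral, $\varpi=\sqrt2K\in(2.6,\,2.7)$, and
\[
S(\theta)=\cn\big((2\theta-1)K;1/\sqrt2\big),\qquad T=S'/\varpi .
\]
\end{itemize}
By \cite[Chapter 22]{NIST}, we have $T'=-2\varpi S^3$, $T^2+S^4=1$, $S(0)=0$, $S(1/2)=1$ and $S(1-\theta)=S(\theta)=-S(\theta+1)$. The function $S$ is concave on $[0,1]$, and
\begin{equation}\label{Sfacts}
|S(\theta)|\ge2\|\theta\|,\qquad s:=S(1/4)=\big(\sqrt2-1\big)^{1/2}\in(0.6,\,0.7),\qquad T(1/4)>0.9 .
\end{equation}

\section{Construction of the graphs}\label{SEC:constr}

Fix $\cR$ and $I$. The construction depends on a large even integer $P$ and on a small $\rho>0$ with $1/\rho\in\N$, chosen in this order. We set
\[
p_i=P+i\quad(i=-1,0,1),\qquad Q=p_{-1}p_0p_1,\qquad p_*=\sqrt2\,Q,\qquad M=32PQ,
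\]
\[
\cB=\big\{B\in\N:\ B\equiv P \!\!\pmod{8Q},\ \ |sB-p_*m|\le1\text{ for some odd } m\in\N\big\}.
\]
We first describe $\cR$ by equations of a special form. A polynomial is called \emph{diagonal} if it can be written as
\begin{equation}\label{diag}
F(\beta)=\sum_{r\in J}\big(f_r\beta_r^2+f'_r\beta_r\big)+f''
\end{equation}
with integer coefficients.

\begin{lemma}\label{LEM:arith}
There exist a finite index set $J\ni0$ and diagonal polynomials $F_1,\dots,F_l,\Phi$ in $\beta=(\beta_r)_{r\in J}$ with the following properties.
\begin{itemize}
\item[(a)] Let $\kappa\in\{1,\dots,P\}$. If $\beta\in(\kappa^{-1}\Z)^J$ solves $F_1=\dots=F_l=0$, then $\Phi(\beta)=(2^{m+4}Q)^2$ for some $m\in\cR$.
\item[(b)] For every $m\in\cR$ this system has solutions $\beta\in\cB^J$ with $\Phi(\beta)=(2^{m+4}Q)^2$ and $\min_r\beta_r$ arbitrarily large.
\end{itemize}
\end{lemma}

\begin{proof}
The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Davis,Mat}, combined with the four squares theorem, states that every recursively enumerable subset of $\N$ is the set of first coordinates of the integer zeros of a polynomial with integer coefficients. We apply it to $\{2^m:m\in\cR\}$. By introducing new unknowns for products, we replace the polynomial with a system of equations of degree at most two. Then, for each unknown $x$, we add unknowns $x^{(1)},\dots,x^{(N)}$ and the equations $x^{(1)}=x^2$, $x^{(i+1)}=(x^{(i)})^2$, where $2^{2^N}>8QP$. Call $\Sigma$ the resulting system and $x_1$ its first unknown. If all the coordinates of a rational solution of $\Sigma$ have denominator at most $8QP$, then they are integers, and so $x_1=2^m$ with $m\in\cR$.

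Next we examine $\cB$. For $t\in\N$, the number $P+8Qt$ lies in $\cB$ if and only if
\[
\|\alpha t+\gamma\|\le3\zeta,\qquad\text{where}\quad \alpha=2\sqrt2\,s,\quad\gamma=\frac{sP}{2p_*}-\frac12,\quad \zeta=\frac1{6p_*}.
\]
Since $\alpha^2=8(\sqrt2-1)$, the number $\alpha$ is irrational and its positive multiples are dense modulo $1$. Let $\mathcal T=\{t\in\Z:\|\alpha t\|\le\zeta\}$ and choose $t_*$ with $0<\{\alpha t_*\}<\zeta$. For every $x\in\Z$ there is an integer $0\le i\le1/\{\alpha t_*\}$ such that $x-it_*\in\mathcal T$. As $0\in\mathcal T$, there exists $k$ such that every integer is a sum of exactly $k$ elements of $\mathcal T$.

Replace each unknown of $\Sigma$ by a sum of $k$ new unknowns, and denote all the new unknowns by $t_\mu$. We take variables $\beta_0$, $\beta_\mu$, $\beta_{\mu\nu}$, subject to the linear equations $\beta_{\mu\nu}=\beta_\mu+\beta_\nu-\beta_0$, and we put $t_\mu=(\beta_\mu-\beta_0)/(8Q)$. Then
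\[
128\,Q^2\,t_\mu t_\nu=\beta_{\mu\nu}^2-\beta_\mu^2-\beta_\nu^2+\beta_0^2 .
\]
Hence any integer polynomial of degree at most two in the $t_\mu$, multiplied by $256Q^2$, can be rewritten as a diagonal polynomial in $\beta$. Let $F_1,\dots,F_l$ consist of the linear equations above and the rewritten equations of $\Sigma$, and let $\Phi$ be the rewriting of $256Q^2x_1^2$.

Under the assumption of (a) we obtain a solution of $\Sigma$ with coordinates in $(8Q\kappa)^{-1}\Z$, and the claim follows. For (b), take an integer solution of $\Sigma$ with $x_1=2^m$ and decompose it with $t_\mu\in\mathcal T$. Take $t_0$ arbitrarily large with $\|\alpha t_0+\gamma\|\le\zeta$, and let $\beta_0=P+8Qt_0$. Then $\beta_0$, $\beta_\mu=\beta_0+8Qt_\mu$ and $\beta_{\mu\nu}=\beta_0+8Q(t_\mu+t_\nu)$ all belong to $\cB$.
\end{proof}

We now introduce variables $X_{r,i}$, with $r\in J$ and $i\in\{-1,0,1\}$, and the linear forms
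\[
U_r=X_{r,1}+X_{r,-1}-2X_{r,0},\qquad
\widehat F=\sum_{r\in J}\big(4f_rX_{r,0}+f_r'(X_{r,1}-X_{r,-1})\big)+2f''U_0,
\]
for $F$ as in \eqref{diag}. For every $\eta\in\R$,
\begin{equation}\label{hat}
X_{r,i}=\eta(\beta_r+i)^2\ \text{ for all } r,i\quad\Longrightarrow\quad U_r=2\eta,\quad \widehat F=4\eta F(\beta).
\end{equation}
The graph will implement the following list of integer linear forms:
\begin{equation}\label{forms}
PU_r\ \ (r\in J),\qquad P^2(U_r-U_0)\ \ (r\ne0),\qquad P^2\widehat F_1,\dots,P^2\widehat F_l,\qquad P^2\widehat\Phi .
\end{equation}
Any $F_i$ which is identically zero is discarded.

\medskip\noindent\emph{The skeleton.}
Take a vertex $c_r$, called a \emph{centre}, for each $r\in J$, and a vertex $b_\Lambda$ for each form $\Lambda=\sum\lambda_{r,i}X_{r,i}$ in \eqref{forms}. For each $r$ and $i$, join $c_r$ to $b_\Lambda$ by $|\lambda_{r,i}|$ \emph{ports} of type $(r,i,\sigma)$, where $\sigma=\sgn\lambda_{r,i}$. A port consists of a new vertex $t$, its \emph{junction}, and of three new paths issuing from $t$ (see Fig.~\ref{port}). Their edges, listed from $t$, have the following lengths.
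\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
path & lengths & last vertex\\ \hline
\emph{link} & $\frac1{2p_*},\ \ \frac1{p_*},\ \ \frac1{2p_*}$ & $c_r$\\
\emph{stub} & $\frac3{4p_i},\ \ \frac1{2p_i}$ & a new tip\\
\emph{outlet} & $\frac{3-2\sigma}{4p_i},\ \ \frac1{p_i}$ & $b_\Lambda$
\end{tabular}
\end{center}
Let $b_*$ be the vertex of the form $P^2\widehat\Phi$. To it we attach a terminal edge $e_*$ of length
\[
\ell_*=\frac{1}{2^{n+1}M}.
\]
The edges introduced so far form the \emph{skeleton}. Those incident to a centre or a junction are called \emph{arms}, and the others, except $e_*$, are called \emph{resonators}. The vertices $b_\Lambda$ and the interior vertices of the links, stubs and outlets are said to be \emph{marked}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0)--(7.8,0); \draw (4.2,0)--(4.2,2);
\draw[line width=1.8pt] (1.2,0)--(3,0);
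\draw[line width=1.8pt] (5.8,0)--(7.8,0);
\draw[line width=1.8pt] (4.2,1.1)--(4.2,2);
\foreach \x/\y in {1.2/0,3/0,5.8/0,7.8/0,4.2/1.1} \fill (\x,\y) circle (2.8pt);
\foreach \x/\y in {0/0,4.2/0,4.2/2} \draw[fill=white] (\x,\y) circle (2.8pt);
\node at (0,-0.35) {$c_r$}; \node at (4.2,-0.35) {$t$}; \node at (7.8,-0.35) {$b_\Lambda$};
\node at (2.1,0.3) {link}; \node at (6.3,0.3) {outlet}; \node at (4.75,1.5) {stub};
\end{tikzpicture}
\caption{A port. Resonators are thick and arms are thin. Each marked (black) vertex also carries a half-line and a leak, which are not drawn.}
\label{port}
\end{figure}

\noindent\emph{Half-lines and leaks.}
Fix an integer $H\ge250\varpi/\min_I\sqrt{|\omega|}$ and let $h=\rho/(HP)$. Add a vertex $o$. Join each marked vertex to $o$ by a \emph{leak}, that is, a path of two edges of lengths $h$ and $\sqrt2h$. Attach one half-line to each marked vertex, one to the middle vertex of each leak, and $\rho^{-4}$ half-lines to $o$. This defines a graph $\Gamma_n$.

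The graph $\Gamma_n'$ is obtained by deleting the half-lines at $o$ and letting each leak end at a tip of its own. These tips form the set $Z$. We treat the two graphs together: for $\Gamma_n'$, the symbol $o$ stands for any point of $Z$. The number $E$ of bounded edges does not depend on $n$ or $\rho$.

\medskip\noindent\emph{Scaling.}
We let $\G_n$ and $\G_n'$ be the graphs $\Gamma_n$ and $\Gamma_n'$ with all lengths multiplied by $\rho$, so that $\ell_0=\rho/(2M)$. The substitution $v(x)=\rho\,u(\rho x)/(\sqrt2\varpi)$ transforms the equation into
\begin{equation}\label{eq}
v''=\varpi^2\big(\eps^2v-2v^3\big),\qquad \eps=\rho\sqrt{|\omega|}/\varpi,
\end{equation}
on $\Gamma_n$ or $\Gamma'_n$, with the same vertex conditions. We call $j=v'/\varpi$ the \emph{flux} along an oriented edge. The Kirchhoff condition says that the fluxes arriving at a vertex add up to zero.

From now on, \emph{the constants $C$ and those implied by $O(\cdot)$ depend only on $I$}. We take $P$ large with respect to them. This determines $E$. We then take $\rho$ so small that
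\begin{equation}\label{small}
EP^3\sqrt\eps\le c\qquad\text{for all }\omega\in I,
\end{equation}
where $c>0$ is sufficiently small and depends only on $I$. None of these choices involves $n$. By the definition of $h$, the length $L=(1+\sqrt2)h$ of a leak satisfies
\begin{equation}\label{leak}
100P\le\eps/L\le CP .
\end{equation}
All bounded edges have length at most $2/P$. Arms and resonators have length at least $1/(3P^3)$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: non-existence}\label{SEC:no}

We begin with the solutions of \eqref{eq} on a single edge. The quantity $j^2+v^4-\eps^2v^2$ is constant. On a half-line it vanishes, so $v$ is zero or a translate of $\pm\eps\sech(\varpi\eps x)$. In particular
\begin{equation}\label{half}
|v|\le\eps,\qquad|j|\le\eps|v|\qquad\text{on every half-line.}
\end{equation}
Thus $|v|\le\eps$ at the marked vertices, at the middle vertices of the leaks and at $o$.

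Let $a=(j^2+v^4)^{1/4}$, and note that
\begin{equation}\label{aj}
|v|\le a,\qquad 0\le a^2-|j|\le v^2 .
\end{equation}
For a nonzero solution we have $a>0$, and we can write $v=aS(\theta)$, $j=a^2T(\theta)$ with a smooth phase $\theta$.

\begin{lemma}\label{LEM:polar}
Let $v$ solve \eqref{eq} on $[0,\ell]$ and let $a_0=a(0)$. Then $|a^2-a_0^2|\le\eps^2$. If $a_0\ge2\eps$, then also
\[
|a-a_0|\le\eps^2/a_0,\qquad|\theta'-a_0|\le2\eps^2/a_0 .
\]
\end{lemma}

\begin{proof}
Since $a^4-\eps^2v^2$ is constant, $|a^4-a_0^4|\le\eps^2(a^2+a_0^2)$. This gives the bounds on $a$. Moreover $a'=\frac12\varpi\eps^2S(\theta)T(\theta)$, and differentiating $v=aS(\theta)$ and $j=a^2T(\theta)$ gives $\theta'=a-\eps^2S(\theta)^2/(2a)$. As $a\ge3a_0/4$, the last bound follows.
\end{proof}

The point of the next two lemmas is that the errors in $a^2$ and $v$ do not grow with the amplitude.

\begin{lemma}\label{LEM:quant}
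Let $v$ solve \eqref{eq} on $[0,\ell]$, with $\ell\le1$ and $|v(0)|\le\eps$.
\begin{itemize}
\item[(a)] If $|v(\ell)|\le\eps$, there exist an integer $k\ge0$ and a sign $\varsigma$ such that, with $A=k/\ell$,
\[
a^2=A^2+O(\eps/\ell),\qquad j(0)=\varsigma A^2+O(\eps/\ell),\qquad j(\ell)=(-1)^k\varsigma A^2+O(\eps/\ell).
\]
\item[(b)] If $j(\ell)=0$, then either $a^2\le5\eps^2$, in which case we put $A=0$, or $|j(0)|=A^2+O(\eps/\ell)$ with $A=k/(2\ell)$ and $k\in\N$ odd.
\end{itemize}
We call $A$ the \emph{wave number} of the edge.
\end{lemma}

\begin{proof}
If $a_0<2\eps$, then $a^2\le5\eps^2$ and we take $A=0$. Let $a_0\ge2\eps$. By Lemma \ref{LEM:polar}, the increment $\Delta=\theta(\ell)-\theta(0)$ satisfies $0<\Delta\le2a_0\ell$ and $|\Delta-a_0\ell|\le2\eps^2/a_0$. At an endpoint where $|v|\le\eps$, \eqref{Sfacts} gives
\[
\|\theta\|\le\frac{\eps}{2a}\le\frac{2\eps}{3a_0}\le\frac13 .
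\]
In case (b) we have $\theta(\ell)\in\Z+\frac12$. Round $\theta(0)$ to the nearest integer, do the same with $\theta(\ell)$ in case (a), and let $A\ell$ be the resulting increment. It is a nonnegative integer in case (a), and half of a positive odd integer in case (b). In both cases $A\ell\le3\Delta$ and $|A\ell-a_0\ell|\le4\eps/a_0$. Hence $A\le6a_0$ and $|A^2-a_0^2|\le28\eps/\ell$. We conclude by Lemma \ref{LEM:polar} and \eqref{aj}, since $j$ has the sign $(-1)^m$ when $\theta$ is within $1/3$ of the integer $m$.
\end{proof}

\begin{lemma}\label{LEM:arm}
Let $v$ solve \eqref{eq} on $[0,\ell]$, with $\ell\le2/P$ and $|v(0)|\le\eps$. Suppose that $j(0)=\varsigma A^2+O(P)$, where $\varsigma=\pm1$ and either $A=0$ or $A\ge P/2$. Then $a^2=A^2+O(P)$ and
\[
v(\ell)=\varsigma AS(A\ell)+O(1),\qquad j(\ell)=\varsigma A^2T(A\ell)+O(A+P).
\]
\end{lemma}

\begin{proof}
The estimate on $a^2$ follows from \eqref{aj} and Lemma \ref{LEM:polar}. If $A=0$, then $v'=O(P)$, which suffices. Otherwise $a=A+O(P/A)$, and $\theta(0)=m+O(1/A)$ for an integer $m$ with $(-1)^m=\varsigma$. Since $P\ell\le2$, Lemma \ref{LEM:polar} yields $\theta(\ell)=m+A\ell+O(1/A)$. The claim follows because $S$ and $T$ are bounded and Lipschitz.
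\end{proof}

In the rest of this section, $v$ is an arbitrary solution on $\Gamma_n$ or $\Gamma_n'$.

\begin{lemma}\label{LEM:leak}
On every leak, $a^2=O(P)$. Consequently, at each marked vertex the fluxes arriving along the skeleton add up to $O(P)$.
\end{lemma}

\begin{proof}
Let $k/h$ and $k'/(\sqrt2h)$ be the wave numbers of the two edges of a leak. The Kirchhoff condition at the middle vertex and \eqref{half} give $2k^2-k'^2=O(\eps h)$. This integer must vanish, so $k=k'=0$. Then $a^2=O(\eps/h)=O(P)$ by \eqref{leak}. The second claim follows from \eqref{half} and the Kirchhoff condition.
\end{proof}

Lemma \ref{LEM:quant} applies to every resonator, and by \eqref{small} its errors are smaller than $1/E$. Each arm has a marked endpoint, where it meets exactly one other edge of the skeleton, namely a resonator. By Lemma \ref{LEM:leak}, we can therefore apply Lemma \ref{LEM:arm} to the arm, with $A$ the wave number of that resonator.

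\begin{lemma}\label{LEM:port}
For each $r\in J$ one of the following holds.
\begin{itemize}
\item[(off)] All resonators in the ports at $c_r$ have wave number $0$. In this case we put $X_{r,i}=0$.
\item[(on)] For $i=-1,0,1$ there are a positive odd multiple $A_{r,i}$ of $p_i$, with $sA_{r,i}=|v(c_r)|+O(1)$, and a number $X_{r,i}\in\{\pm A_{r,i}^2\}$.
\end{itemize}
In both cases, the flux arriving at $b_\Lambda$ from any port of type $(r,i,\sigma)$ differs from $\sigma X_{r,i}$ by at most $1/E$.
\end{lemma}

\begin{proof}
Consider a port of type $(r,i,\sigma)$ with junction $t$. Let $p_*k$, $p_ik'$ and $p_ik''$ be the wave numbers of the resonators of its link, stub and outlet. Here $k,k',k''\ge0$ are integers, and $k'$ is zero or odd. With $y=v(t)$, Lemma \ref{LEM:arm} gives
\begin{equation}\label{three}
|y|=p_*k\,\big|S\big(\tfrac k2\big)\big|+O(1)
=p_ik'\,\big|S\big(\tfrac{3k'}4\big)\big|+O(1)
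=p_ik''\,\big|S\big(\tfrac{k''}4\big)\big|+O(1).
\end{equation}

Suppose that $k'=0$. Then $y=O(1)$, and the flux along the stub is $O(P)$. By \eqref{aj}, the other two fluxes at $t$ have moduli $(p_*k)^2+O(P)$ and $(p_ik'')^2+O(P)$. The Kirchhoff condition at $t$ gives
\[
2Q^2k^2-p_i^2k''^2=O(P).
\]
The left-hand side is a multiple of $p_i^2$, hence zero. Thus $k=k''=0$, and $v(c_r)=O(1)$ by Lemma \ref{LEM:arm}.

Suppose that $k'$ is odd. Then $|y|=sp_ik'+O(1)\ge P/2$. By \eqref{three}, $k$ is odd, $k''$ is not divisible by $4$, and the three wave numbers are $O(|y|)$. If $k''\equiv2\pmod4$, the fluxes at $t$ along the link and the outlet are $O(|y|)$, because $T$ vanishes on $\Z+\frac12$. The flux along the stub has modulus $T(1/4)(p_ik')^2+O(|y|)\ge y^2$. This contradicts the Kirchhoff condition. Hence $k''$ is odd.

On an edge as in Lemma \ref{LEM:quant}(a) with $A\ell$ odd, the fluxes arriving at the two endpoints have the same leading term. So the two arms of the link have the same $A$ and $\varsigma$ in Lemma \ref{LEM:arm}, and $v(c_r)=y+O(1)$. Likewise, if $X=\pm(p_ik'')^2$ is the leading term of the flux arriving at $b_\Lambda$, the arm of the outlet has $\varsigma=\sgn X$. Since $S(5k''/4)=-S(k''/4)$, we get
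\begin{equation}\label{copy}
v(c_r)=\sgn(\sigma X)\,p_ik''\,S(k''/4)+O(1),\qquad |S(k''/4)|=s .
\end{equation}

We have found $v(c_r)=O(1)$ in the first case and $|v(c_r)|\ge P/3$ in the second. Therefore all the ports at $c_r$ fall in the same case. In the second case \eqref{copy} shows that $v(c_r)$ and $i$ determine first $k''$, because $p_i$ is large, and then $\sgn(\sigma X)$. So $A_{r,i}=p_ik''$ and $X_{r,i}=\sigma X$ do not depend on the port. Ports with each of the three values of $i$ exist, thanks to the form $PU_r$.
\end{proof}

\begin{lemma}\label{LEM:decode}
One of the following holds.
\begin{itemize}
\item[(a)] All $r\in J$ are off, and $e_*$ has wave number $0$.
\item[(b)] There exist $\kappa\in\{1,\dots,P\}$ and $\beta\in(\kappa^{-1}\Z)^J$ such that
\begin{equation}\label{witness}
F_1(\beta)=\dots=F_l(\beta)=0,\qquad\Phi(\beta)=(2^{n+4}Q)^2,
\end{equation}
and $\max_r|\beta_r|\le2\|v\|_\infty$. In particular $n\in\cR$.
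\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas \ref{LEM:leak} and \ref{LEM:port}, $\Lambda(X)=O(P)$ for every form $\Lambda$ in \eqref{forms} except the last one. Since the $X_{r,i}$ are integers and $P$ is large,
\begin{equation}\label{exact}
U_r=O(1),\qquad U_r=U_0,\qquad\widehat F_1=\dots=\widehat F_l=0 .
\end{equation}
Let $r$ be on, and write $A_{r,0}=B_r\ge P$ and $A_{r,\pm1}=B_r+\kappa_\pm$. The integers $\kappa_\pm$ are $O(1)$. They are odd, because $p_0$ is even and $p_{\pm1}$ are odd. The three numbers $X_{r,i}$ have the same sign, for otherwise $|U_r|\ge2B_r^2-O(B_r)$. Hence
\[
2B_r(\kappa_++\kappa_-)+\kappa_+^2+\kappa_-^2=O(1),
\]
which forces $\kappa_-=-\kappa_+$. Therefore
\[
X_{r,i}=\eta_r(\beta_r+i)^2,\qquad\text{with}\quad\eta_r=\pm\kappa_+^2,\quad\beta_r=B_r/\kappa_+,
\]
and $U_r=2\eta_r\ne0$. Also $|\beta_r|\le B_r\le2|v(c_r)|$. If instead $r$ is off, then $U_r=0$.

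By \eqref{exact}, either all $r$ are off, or all are on with a common value $\eta_r=\pm\kappa^2$, where $\kappa$ is odd and $1\le\kappa\le P$. In the latter case, \eqref{hat} shows that $\beta$ solves $F_1=\dots=F_l=0$. By Lemma \ref{LEM:arith}(a), $\Phi(\beta)=(2^{m+4}Q)^2$ with $m\in\cR$. Thus $|P^2\widehat\Phi|=A'^2$, where $A'=0$ if all $r$ are off and $A'=2^m\kappa M$ if all are on.

The wave number $A$ of $e_*$ is zero or an odd multiple of $2^nM$, and $1/\ell_*\le2A$ if $A\ne0$. So Lemma \ref{LEM:quant}(b) and the Kirchhoff condition at $b_*$ give $|A^2-A'^2|\le C(P+A)$. Both $A$ and $A'$ are nonnegative multiples of $P$. If they were different, we would have $|A^2-A'^2|\ge P\max(A,P)$, which is impossible for large $P$. Hence $A=A'$. If all $r$ are off, this is (a). If all are on, then $m=n$ because $\kappa$ is odd, and (b) holds.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorems \ref{thm1} and \ref{thm2}]
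Let $n\notin\cR$. Then alternative (a) of Lemma \ref{LEM:decode} holds, so $a^2=O(P)$ on every bounded edge. On the half-lines $v$ is zero or a piece of a soliton. Hence the set of solutions is bounded in $H^1$.

Assume $v(o)\ge0$; we claim that $v\ge0$. Let $\mathcal K$ be the union of the bounded edges, $w=\max(-v,0)$ and $D=\int_{\mathcal K}|w'|^2$. We multiply \eqref{eq} by $w$ and integrate over $\mathcal K$. By the vertex conditions, \eqref{half} and $w(o)=0$,
\[
D\le2\varpi^2\int_{\mathcal K}w^4+\varpi\eps\sum_xw(x)^2,
\]
where $x$ runs over the marked vertices and the middle vertices of the leaks. There are at most $E$ such vertices. Each is within distance $L$ of $o$, so $w(x)^2\le LD\le\eps D$. Every bounded edge $e$ has one of them as an endpoint. It has length $\ell\le2/P$, and $w^2\le CP$ on it. Hence
\[
\int_ew^4\le CP\Big(2\ell\,w(x)^2+2\ell^2\int_e|w'|^2\Big)\le C\eps D+\frac CP\int_e|w'|^2 .
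\]
Summing over the edges gives $D\le C(E\eps+1/P)D$, and so $D=0$. Thus $v\ge0$ on $\mathcal K$. Then $v\ge0$ on the half-lines as well, since a nonzero solution has no zeros there.

On $\Gamma_n$ the claim applies to $v$ or to $-v$, so $v$ does not change sign. On $\Gamma'_n$ it applies to both, so $v=0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: existence}\label{SEC:yes}

Let $n\in\cR$ and $\omega\in I$. Take $\beta\in\cB^J$ as in Lemma \ref{LEM:arith}(b), with $m=n$. The graph and $\eps$ are now fixed, and $\min_r\beta_r$ is as large as we please. We first build an approximate solution $\bar v$ on the skeleton, and then correct it.

For $r\in J$ put $A_{r,i}=\beta_r+i$. By the definition of $\cB$, $A_{r,i}/p_i$ is an integer congruent to $1$ modulo $8$. Moreover there is a positive odd multiple $A_{r,*}$ of $p_*$ such that
\begin{equation}\label{mismatch}
|A_{r,*}-sA_{r,i}|\le1+s<1.7\qquad(i=-1,0,1).
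\end{equation}
On a port of type $(r,i,\sigma)$, with $x$ the distance from the junction along each path, define
\[
\bar v(x)=
\begin{cases}
A_{r,*}\,S\big(A_{r,*}x+\tfrac12\big)&\text{on the link},\\
A_{r,i}\,S\big(A_{r,i}x+\tfrac14\big)&\text{on the stub},\\
A_{r,i}\,S\big(A_{r,i}x+\tfrac34\big)&\text{on the outlet}.
\end{cases}
\]
On $e_*$, with $x$ the distance from the tip, let $\bar v=AS(Ax+\frac12)$, where $A=2^nM$. From the lengths of the edges we read the following properties.
\begin{itemize}
\item $\bar v$ vanishes at the marked vertices, and $\bar v'$ vanishes at the tips.
\item At both ends of a link, $\bar v=A_{r,*}$ and $\bar v'=0$.
\item At a junction, the stub and the outlet have the common value $sA_{r,i}$ and opposite fluxes.
\item The flux arriving at $b_\Lambda$ from a port of type $(r,i,\sigma)$ is $\sigma A_{r,i}^2$. The flux arriving at $b_*$ from $e_*$ is $-(2^nM)^2$.
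\end{itemize}
By \eqref{hat} with $\eta=1$, the total flux of $\bar v$ arriving at a marked vertex is $2P$ for the vertices of the forms $PU_r$, and zero for all the others, $b_*$ included. So the only defects in the vertex conditions are these fluxes $2P$ and the jumps \eqref{mismatch}. They will be absorbed by the leaks.

Orient each arm and each resonator so that it starts at a marked vertex. On such an edge $\bar v=\varsigma AS(Ax)$, where $\varsigma=\pm1$ and $A$ is one of the numbers $A_{r,i}$, $A_{r,*}$.

\begin{lemma}\label{LEM:fine}
Let $v$ solve \eqref{eq} on $[0,\ell]$, with $\ell\le1$, $|v(0)|\le\eps$ and $j(0)=\varsigma(A^2+\delta)$, where $|\delta|\le10P$. If $A$ is large enough in terms of $P$ and $\eps$, then $a^2=A^2+\delta+O(\eps)$ and the following hold. The signs $\pm$ depend only on $\varsigma$ and $A\ell$.
\begin{itemize}
\item[(a)] If $A\ell\in\Z$, then
\[
v(\ell)=\pm\tfrac12\varpi\ell\delta+O(\eps),\qquad j(\ell)=\varsigma T(A\ell)(A^2+\delta)+O(\eps).
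\]
\item[(b)] If $\varsigma S(A\ell)=\pm1$ and $|\delta|\le\sqrt\eps$, then, with the same sign,
\[
\pm v(\ell)=A+\frac{\delta/2+O(\eps)}{A},\qquad\pm j(\ell)=-A\big(\varpi\ell\delta+O(\eps)\big).
\]
\item[(c)] If $\varsigma S(A\ell)=s$, then $j(\ell)$ has the sign of $\varsigma T(A\ell)$, and
\[
v(\ell)=sA\pm\tfrac12\varpi T(1/4)\,\ell\delta+O(\eps).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{LEM:polar} to $\varsigma v$. By \eqref{aj}, $a^2=A^2+\delta+O(\eps^2)$ on $[0,\ell]$. Hence $a=A+(\delta/2+O(\eps))/A$ for large $A$. We can take $\theta(0)=O(\eps/A)$, and then
\[
\theta(\ell)=A\ell+\tau/A,\qquad\tau=\ell\delta/2+O(\eps).
\]
Now expand $aS(\theta)$ and $a^2T(\theta)$ at $\theta=A\ell$. As $t\to0$ we have
\[
S(t)=\varpi t+O(t^5),\quad T(t)=1+O(t^4),\quad S(\tfrac12+t)=1+O(t^2),\quad T(\tfrac12+t)=-2\varpi t+O(t^3),
\]
and in case (c) the first order expansion of $S$ suffices. In case (b) we use $\tau^2=O(\eps)$. All the other remainders are absorbed in the terms $O(\eps)$ when $A$ is large.
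\end{proof}

We use the Poincar\'e--Miranda theorem (see \cite{Kulpa}): a continuous map $(g_1,\dots,g_d)$ from a box $\prod_{i=1}^d[-r_i,r_i]$ to $\R^d$ has a zero if each $g_i$ is positive on one of the two faces $\{x_i=\pm r_i\}$ and negative on the other.

\begin{proof}[Proof of part (i) of Theorems \ref{thm1} and \ref{thm2}]
\emph{Step 1: the unknowns.} They range in the following box:
\begin{center}
\begin{tabular}{l|l}
$|z_o|\le\eps^2$ & for the vertex $o$ (on $\Gamma'_n$ we fix $z_o=0$)\\
$|q_b|\le20P$ & for each marked vertex $b$\\
$|\delta_e|\le\sqrt\eps$ & for each resonator and each arm of a link\\
$|\delta_e|\le10P$ & for each arm of a stub or an outlet\\
$|Y_t|\le\sqrt\eps/4$ & for each junction or centre $t$\\
$|\delta_*|\le1/2$ & for the edge $e_*$.
\end{tabular}
\end{center}
To each point of the box we associate a solution $v$ of \eqref{eq} on every edge, as follows.

On a half-line issuing from a vertex with value $z\in[-\eps,\eps]$ we place the monotone soliton tail with this initial value (zero if $z=0$). Its outgoing flux is $\phi(z)=-z\sqrt{\eps^2-z^2}$.

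On the leak from $o$ to $b$ we solve the Cauchy problem with $v=z_o$ and $j=q_b$ at $o$, imposing continuity and the Kirchhoff condition at the middle vertex. As long as $|v|\le\eps$ we have $j=q_b+O(\eps^2)$, and so $|v|\le\eps^2+21\varpi PL\le0.6\,\eps$ by \eqref{leak}. Hence these bounds hold along the whole leak. The value at $b$ is
\begin{equation}\label{zb}
z_b=z_o+\varpi L\big(q_b+O(\eps^2)\big),\qquad|z_b|\le\eps .
\end{equation}

On an arm or resonator $e$ starting at $b$, we take the Cauchy data $v(0)=z_b$ and $j(0)=\varsigma(A^2+\delta_e)$, with the $\varsigma$ and $A$ of $\bar v$. On $e_*$ we start from the tip with $v=(A^2+\delta_*)^{1/2}$ and $j=0$, where $A=2^nM$. Finally, if $t$ is $c_r$ or the junction of a port at $c_r$, we prescribe at $t$ the value
\[
y_t=A_{r,*}+Y_t/A_{r,*} .
\]
Everything depends continuously on the unknowns.

\smallskip\noindent\emph{Step 2: the equations.} To each unknown we attach a function which has opposite signs on the two corresponding faces.

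\emph{The vertex $o$} (only for $\Gamma_n$). To $z_o$ we attach the total outgoing flux
\[
\sum_bq_b+\rho^{-4}\phi(z_o).
\]
At $z_o=\pm\eps^2$ the last term has sign $\mp$ and modulus at least $1/(C\eps)$. This exceeds $20PE$ by \eqref{small}.

\emph{Resonators.} If $e$ ends at a marked vertex $b'$, we attach to $\delta_e$ the function $v_e(\ell)-z_{b'}$. If $e$ ends at a tip, we attach $j_e(\ell)/(2A)$. By Lemma \ref{LEM:fine}, both have the form $\pm\frac12\varpi\ell\delta_e+O(\eps)$. The first term dominates on the faces, by \eqref{small} and $\ell\ge1/(3P^3)$.

\emph{Arms of links.} If $e$ ends at $t$, we attach to $\delta_e$ the function
\[
g_e=A_{r,*}\big(v_e(\ell)-y_t\big)=\delta_e/2-Y_t+O(\eps).
\]
It has the sign of $\delta_e$ when $|\delta_e|=\sqrt\eps$.

\emph{Arms of stubs and outlets.} If $e$ ends at $t$, we attach to $\delta_e$ the function
\[
g_e=v_e(\ell)-y_t=sA_{r,i}-A_{r,*}\pm\tfrac12\varpi T(1/4)\,\ell\delta_e+O(\eps).
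\]
Here $\ell\ge1/(4P+4)$. When $|\delta_e|=10P$, the term containing $\delta_e$ has modulus greater than $2$, and it dominates by \eqref{mismatch}.

\emph{Junctions and centres.} To $Y_t$ we attach
\[
g_t=\sum_e\Big(\frac{j_e(\ell)}{A_{r,*}}+2\varpi\ell\,g_e\Big)+\frac{W_t}{A_{r,*}},
\]
where $e$ runs over the arms of links ending at $t$, and $\ell=1/(2p_*)$. At a centre we put $W_t=0$. At a junction, $W_t$ is the sum of the two numbers $\pm(a_{e'}(t)^4-y_t^4)^{1/2}$, where $e'$ is the arm of the stub or of the outlet, and the sign is that of the flux of $\bar v$ arriving along $e'$. These two signs are opposite. Moreover $a_{e'}^2=A_{r,i}^2+O(P)$ and $y_t=sA_{r,i}+O(1)$. So both square roots are at least $A_{r,i}^2/2$, and their squares differ by $O(PA_{r,i}^2)$. Thus $W_t=O(P)$, and $|W_t|/A_{r,*}\le\eps$ for large $\beta_r$. By Lemma \ref{LEM:fine}(b), each term of the sum over $e$ equals $-2\varpi\ell Y_t+O(\eps)$. By \eqref{small}, $g_t$ has the sign of $-Y_t$ when $|Y_t|=\sqrt\eps/4$.

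Notice that, when $g_e=0$ for all the arms ending at $t$, the number $A_{r,*}g_t$ is exactly the total flux arriving at $t$. This follows from $j^2=a^4-v^4$ and the statement on the sign in Lemma \ref{LEM:fine}(c).

\emph{Marked vertices.} To $q_b$ we attach the total flux $g_b$ arriving at $b$ along all edges. We need an estimate on $e_*$, where $A=2^nM$ is fixed. There $\theta(0)=\frac12$ and $A\ell_*=\frac12$, so Lemma \ref{LEM:polar} gives
\[
\theta(\ell_*)=1+\frac{\ell_*}{a_0+A}\big(\delta_*+O(\eps^2)\big).
\]
Hence $v_{e_*}(\ell_*)=O(\ell_*)$, and this value has the sign of $-\delta_*$ when $|\delta_*|=\frac12$. By \eqref{aj},
\[
j_{e_*}(\ell_*)=-A^2-\delta_*+O(\eps^2+\ell_*^2).
\]
On every other edge of the skeleton, the flux at a marked endpoint differs from that of $\bar v$ by at most $|\delta_e|+O(\eps)$. At most one arm meets a given marked vertex. Therefore
\[
|g_b-q_b|\le2P+10P+1+CE\sqrt\eps\le13P,
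\]
and $g_b$ has the sign of $q_b$ when $|q_b|=20P$.

\emph{The edge $e_*$.} No arm meets $b_*$, and the fluxes of $\bar v$ are balanced there. So the estimates just given yield $g_{b_*}=q_{b_*}-\delta_*+\xi$ with $|\xi|\le\frac14$. To $\delta_*$ we attach
\[
g_*=v_{e_*}(\ell_*)-z_{b_*}+\varpi L\,g_{b_*}.
\]
By \eqref{zb} and \eqref{leak},
\[
g_*=v_{e_*}(\ell_*)-\varpi L\big(\delta_*-\xi+O(P\eps)\big).
\]
When $|\delta_*|=\frac12$, both terms have the sign of $-\delta_*$. This holds however short $e_*$ is.

\smallskip\noindent\emph{Step 3: conclusion.} By the Poincar\'e--Miranda theorem, all these functions vanish at some point of the box. The corresponding $v$ is continuous and satisfies the required condition at every vertex, so it is a solution on $\Gamma_n$, respectively $\Gamma_n'$. On a resonator of a port at $c_0$ we have $a\ge\beta_0/2$, and for large $\beta_0$ the phase increases by more than $2$. Hence $v$ changes sign and $\|v\|_\infty\ge\beta_0/2$. Letting $\min_r\beta_r\to\infty$ we obtain solutions with diverging $L^\infty$ norms. Their actions diverge by \eqref{action} and the embedding $H^1\subset L^\infty$.
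\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{SEC:und}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\cR$ be recursively enumerable and not recursive, and let $I=[-2,-1]$. The graphs $\G_n$ and $\G_n'$ are described by a fixed finite amount of data together with the length $2^{-n}\ell_0$, so they can be computed from $n$. Take $\omega=-1$. By Theorems \ref{thm1} and \ref{thm2}, each of the questions (a) and (b) on $\G_n$, and (c) on $\G_n'$, has a positive answer if and only if $n\in\cR$. This proves the last statement.

Now choose $N\in\N$ such that $N\ell_0\in\N$ and all the fixed lengths, multiplied by $N$, belong to $\N\cup\sqrt2\,\N$. Dilating the graphs by $2^nN$ gives equivalent problems with frequency $-(2^nN)^{-2}$. Inserting Kirchhoff vertices of degree two does not change the solutions, and it lets us cut every bounded edge into pieces of length $1$ or $\sqrt2$. An algorithm as in the first statement would therefore decide $\cR$.
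\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose that $f$ exists. Given $n$, test whether \eqref{witness} has a solution $\beta\in(\kappa^{-1}\Z)^J$ with $1\le\kappa\le P$ and $\max_r|\beta_r|\le2f(n)$. This is a finite computation. If it succeeds, then $n\in\cR$ by Lemma \ref{LEM:arith}(a).

Conversely, let $n\in\cR$. There is a sign-changing solution with $\|v\|_\infty\le\|u\|_\infty<f(n)$. The argument at the end of Section \ref{SEC:no} shows that a solution satisfying alternative (a) of Lemma \ref{LEM:decode} does not change sign. Hence alternative (b) holds, and the test succeeds. So $\cR$ is recursive, a contradiction.
\end{proof}

\end{document}
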